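# Tensor tomography in periodic slabs: a short proof using complex slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilmavirta and Uhlmann characterized the kernel of the X-ray transform on $L^2$ symmetric tensor fields on the slab $[0,1]\times\mathbb T^n$. We give a short, self-contained proof of their theorem, including the $H^1$ estimate for the potential. We define the potential by integrating along rays, so it satisfies the boundary conditions from the start. We then let the slope of the rays be complex. One lemma on the equation $u'+zu=\varphi$ gives both the polynomial dependence on the slope and the gain of one derivative.

## 1. Introduction

### Setting

Let $m,n\ge0$, $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ and $M=[0,1]\times\mathbb T^n$, with points $(x,y)$. A symmetric $m$-tensor is a homogeneous polynomial of degree $m$ in the velocity $(v,w)\in\mathbb R\times\mathbb R^n$. Setting $(v,w)=(1,b)$ identifies these tensors with
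$$P_m=\{\text{complex polynomials of degree at most } m \text{ in } b=(b_1,\dots,b_n)\}.$$
We put $P_{-1}=\{0\}$. We give $P_m$ the Euclidean norm of the coefficients; another norm would only change constants. The letter $C$ denotes constants that depend only on $n$ and $m$.

A tensor field of order $m$ is thus a map $f\colon M\to P_m$, written $f(x,y;b)$. The symmetrized derivative $v\partial_x+w\cdot\nabla_y$ and the X-ray transform become
$$dg=\partial_xg+b\cdot\nabla_yg,\qquad If(a,b)=\int_0^1f(t,a+tb;b)\,dt\quad(a\in\mathbb T^n,\ b\in\mathbb R^n).$$
For $f\in L^2$, the equation $If=0$ means that $If(\cdot,b)=0$ in $L^2(\mathbb T^n)$ for every slope $b\in\mathbb R^n$. By Fubini's theorem this agrees with the weak definition in [2]. The space $H^1_0$ is the usual Sobolev space with zero boundary values. Functions of $x$ alone are also regarded as functions on $M$.

**Theorem** (Ilmavirta–Uhlmann [2, Theorem 2]). *For $f\in L^2(M;P_m)$ the following are equivalent.*

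*(i) $If=0$.*

*(ii) $f=h+dg$, where $h\in L^2([0,1];P_m)$, $\int_0^1h\,dx=0$ and $g\in H^1_0(M;P_{m-1})$.*

*When they hold, $h$ and $g$ can be chosen so that $\|h\|_{L^2}+\|g\|_{H^1}\le C\|f\|_{L^2}$.*

### The previous proof

The only earlier proof I know of is the original one [2], which builds on Ilmavirta's work on closed tori [1]. It has three stages and five lemmas.

1. The two boundary components are glued together, and $If=0$ is expressed through Fourier series on $\mathbb T^{n+1}$ (Lemma 4).
2. The Fourier coefficients are divided by linear forms (Lemma 5, quoted from [1]). A uniform estimate for this division gives a potential in $H^1(\mathbb T^{n+1})$ (Lemma 6).
3. The boundary condition, which was lost in the gluing, is recovered. The trace of the potential is shown to be invariant under a translation (Lemma 9). Weyl's equidistribution theorem gives dense orbits for a dense set of slopes (Lemma 8), and a further density argument handles the remaining slopes.

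### What is new

The contribution of this note is a simpler proof of the full theorem.

- We do not glue the boundary. The potential is an explicit integral that vanishes at both ends, so nothing corresponding to the third stage is needed.
- We need neither polynomial division nor an elliptic or Korn-type estimate for $d$. We use one lemma on a scalar ODE instead. At large complex slopes it shows, through Liouville's theorem, that the potential is a tensor field. At finitely many fixed non-real slopes it gives the $H^1$ estimate.

As in [2], we use Fourier series in $y$ and take $h$ to be the average of $f$ over $y$. Integrating along rays and then proving polynomial dependence on the direction is a standard strategy in tensor tomography; see [4, 5]. Complex directions in the transport equation were used by Novikov [3] for the attenuated X-ray transform. The second inequality in our lemma is the simplest Carleman estimate. No result from these sources is used in the proof.

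## 2. The proof

Besides Parseval's identity, we use two textbook facts.

**(A) Entire functions.** An entire function on $\mathbb C^n$ that vanishes on a nonempty open subset of $\mathbb R^n$ is zero. An entire function that is $O((1+|b|)^m)$ belongs to $P_m$ (Liouville's theorem).

**(B) Lagrange interpolation.** Let $e_j$ be the $j$th coordinate vector of $\mathbb R^n$. For each $j$, the coefficients of $p\in P_m$ are fixed linear combinations of the values of $p$ on the finite grid
$$B_j=\{0,1,\dots,m\}^n+ie_j\subset\mathbb C^n.$$
This follows by interpolating in one variable at a time.

From now on $\|\cdot\|$ is the $L^2$ norm on $[0,1]$, for scalar or $P_m$-valued functions, and a prime denotes $\partial_x$.

**Lemma.** *Let $z\in\mathbb C$ and $\varphi\in L^2(0,1)$. Let*
$$u(x)=\int_0^xe^{z(t-x)}\varphi(t)\,dt$$
*be the $H^1$ solution of $u'+zu=\varphi$, $u(0)=0$. If also $u(1)=0$, then*
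$$\sup|u|\le\|\varphi\|\qquad\text{and}\qquad|\operatorname{Re}z|\,\|u\|\le\|\varphi\|.$$

*Proof.* Since $u(1)=0$, we also have $u(x)=-\int_x^1e^{z(t-x)}\varphi(t)\,dt$. The exponential has modulus at most $1$ in the first formula for $u$ if $\operatorname{Re}z\ge0$, and in the second if $\operatorname{Re}z\le0$. Hence $|u(x)|\le\int_0^1|\varphi|\le\|\varphi\|$.

Next, integrate $\frac12(|u|^2)'+(\operatorname{Re}z)|u|^2=\operatorname{Re}(\varphi\bar u)$ over $[0,1]$. The first term integrates to zero, so $|\operatorname{Re}z|\,\|u\|^2\le\|\varphi\|\,\|u\|$. ∎

### Proof of the theorem

Expand $f=\sum_{k\in\mathbb Z^n}f_k(x;b)e^{2\pi ik\cdot y}$, and write
$$z=2\pi i\,k\cdot b=2\pi i(k_1b_1+\dots+k_nb_n).$$
By Fubini's theorem and the substitution $y=a+tb$, the $k$th Fourier coefficient of $If(\cdot,b)$ is
$$J_k(b)=\int_0^1e^{zt}f_k(t;b)\,dt.$$
This integral is an entire function of $b\in\mathbb C^n$. So by (A),
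$$If=0\iff J_k(b)=0\ \text{ for all }k\in\mathbb Z^n\text{ and all }b\in\mathbb C^n.\tag{1}$$

**(ii) implies (i).** The Fourier coefficients $g_k$ of $g$ belong to $H^1_0((0,1);P_{m-1})$, and $f_k=\delta_{k,0}h+g_k'+zg_k$. Therefore
$$J_k(b)=\delta_{k,0}\int_0^1h(t;b)\,dt+\big[e^{zt}g_k(t;b)\big]_{t=0}^{t=1}=0.$$

**(i) implies (ii), with the estimate.**

*Step 1: definition of $h$ and $g_k$.* Put $h=f_0$. Then $\int_0^1h\,dx=J_0=0$ and $\|h\|\le\|f\|_{L^2}$. For $k\ne0$ and $b\in\mathbb C^n$ put
$$g_k(x;b)=\int_0^xe^{z(t-x)}f_k(t;b)\,dt.\tag{2}$$
By (1), $g_k(1;b)=e^{-z}J_k(b)=0$. Thus for every complex $b$,
$$g_k'+2\pi i(k\cdot b)g_k=f_k,\qquad g_k(0;b)=g_k(1;b)=0,\tag{3}$$
and the lemma applies with $u=g_k(\cdot\,;b)$ and $\varphi=f_k(\cdot\,;b)$.

*Step 2: $g_k$ is a tensor field of order $m-1$.* For fixed $x$, the function (2) is entire in $b$. The first inequality of the lemma gives
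$$|g_k(x;b)|\le\|f_k(\cdot\,;b)\|\le C(1+|b|)^m\|f_k\|.$$
So $g_k(x;\cdot)\in P_m$ by (A). By (B), its coefficients are linear combinations of finitely many functions $g_k(\cdot\,;b)$, so they belong to $H^1_0(0,1)$.

The differential equation in (3) is therefore an identity of polynomials in $b$ with coefficients in $L^2(0,1)$. It shows that $(k\cdot b)g_k$ has degree at most $m$, because $f_k$ and $g_k'$ do. Since $k\neq0$, the degree of $g_k$ is at most $m-1$.

*Step 3: the gain of one derivative.* Choose $j$ with $|k_j|\ge|k|/\sqrt n$, and let $b\in B_j$. Then
$$|\operatorname{Re}z|=2\pi|k_j|\ge|k|/\sqrt n,\qquad|z|\le C|k|,\qquad\|\varphi\|\le C\|f_k\|.$$
The two inequalities of the lemma give $(1+|k|)\|u\|\le C\|f_k\|$. Then $u'=\varphi-zu$ gives $\|u'\|\le C\|f_k\|$. By (B), these bounds pass from the values of $g_k$ on $B_j$ to its coefficients:
$$(1+|k|)\|g_k\|+\|g_k'\|\le C\|f_k\|.\tag{4}$$
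There are only $n$ grids $B_j$, so $C$ does not depend on $k$.

*Step 4: summation.* The fields $g_ke^{2\pi ik\cdot y}$, $k\ne0$, are mutually orthogonal elements of $H^1_0(M;P_{m-1})$. By (4), their $H^1$ norms are at most $C\|f_k\|$. Since $\sum_k\|f_k\|^2=\|f\|_{L^2}^2$, the series
$$g=\sum_{k\ne0}g_k\,e^{2\pi ik\cdot y}$$
converges in $H^1_0(M;P_{m-1})$, and $\|g\|_{H^1}\le C\|f\|_{L^2}$. Finally, (3) gives
$$dg=\sum_{k\neq0}f_k\,e^{2\pi ik\cdot y}=f-h.\qquad∎$$

The extreme cases are included. If $n=0$, there are no nonzero $k$, so $h=f$ and $g=0$. If $m=0$, Step 2 gives $g_k=0$, so again $f=h$.

## 3. By-products

Nothing in this section is needed for the theorem.

**A formula for the potential.** Comparing Fourier coefficients with (2) shows that for real $b$,
$$g(x,y;b)=\int_0^x(f-h)\big(t,\,y+(t-x)b;\,b\big)\,dt.$$

**Limited angles.** Condition (i) may be weakened to $If(\cdot,b)=0$ for all $b$ in some nonempty open set $U\subset\mathbb R^n$. By (A), this already forces $J_k\equiv0$ for every $k$, which is all the proof uses. The constant $C$ does not depend on $U$.

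**The infinite slab.** Steps 1–3 use that $k\ne0$, but not that $k$ has integer entries. The same proof therefore covers square-integrable fields on the infinite slab.

**Proposition.** *Let $n\ge1$, $S=[0,1]\times\mathbb R^n$ and $f\in L^2(S;P_m)$. Suppose that $If(\cdot,b)=0$ in $L^2(\mathbb R^n)$ for all $b$ in a nonempty open set $U\subset\mathbb R^n$. Then $f=dg$ for some $g\in H^1_0(S;P_{m-1})$ with $\|g\|_{H^1}\le C\|f\|_{L^2}$.*

*Proof.* Let $f_k$, $k\in\mathbb R^n$, now denote the Fourier transform of $f$ in $y$. Then $f_k\in L^2([0,1];P_m)$ for almost every $k$. For each real $b$, the Fourier transform of $If(\cdot,b)$ is $k\mapsto J_k(b)$. Hence, for almost every $k$, the entire function $J_k$ vanishes on the countable set $U\cap\mathbb Q^n$. By continuity and (A), it vanishes identically.

For these $k\ne0$, Steps 1–3 give $g_k\in H^1_0((0,1);P_{m-1})$ satisfying (3) and (4). By (2), (3) and (B), the coefficients of $g_k$ and $g_k'$ are measurable in $(x,k)$. Let $g$ be the inverse Fourier transform of $k\mapsto g_k$. By (4) and Plancherel's theorem, $g\in H^1(S;P_{m-1})$ with the stated bound. By (3), $dg=f$ and $g$ vanishes at $x=0$ and $x=1$. ∎

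The extension to twisted slabs such as the Möbius strip [2, Theorem 11] is deduced in [2] from the statement of the theorem, by lifting to $M$ and averaging. That deduction is unchanged.
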